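\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.22in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\per}{\operatorname{per}}
\newcommand{\imm}{\operatorname{imm}}
\newcommand{\PER}{\mathrm{PER}}
\newcommand{\sP}{\#\mathsf P}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}

\title[Permanents and immanants of Cayley tables]{On the complexity of permanents and immanants of Cayley tables}
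\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal M_G$ be the Cayley table of a finite group $G$ of order $n$, with one indeterminate for each group element. When $G$ is abelian, $\det(\mathcal M_G)$ splits into linear factors and the monomials of $\per(\mathcal M_G)$ are known explicitly. We show that $\per(\mathcal M_G)$ is nevertheless as hard to compute as a general permanent.
\begin{enumerate}
\item Computing the permanent of a circulant $(0,1)$-matrix is $\sP$-complete.
\item For every abelian $G$, general permanents of order $n^{\Omega(1)}$ reduce to $\per(\mathcal M_G)$. For composite $n$ the reduction is algebraic and yields $\VNP$-completeness.
\item For every finite group $G$, general permanents of order $n^{\Omega(1/\log\log n)}$ reduce to $\per(\mathcal M_G)$, given a suitable subgroup as advice.
\end{enumerate}
We deduce the hardness of a large class of immanants of Cayley tables.
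\end{abstract}

\maketitle

\section{Introduction}

Each partition $\lambda\vdash n$, with irreducible character $\chi^\lambda$ of $\Sym_n$, defines the immanant
\[
\imm_\lambda(\mathcal M)=\sum_{\sigma\in\Sym_n}\chi^\lambda(\sigma)\prod_{i=1}^n m_{i,\sigma(i)}
\]
of an $n\times n$ matrix $\mathcal M=(m_{i,j})$. The extreme cases $\lambda=(1^n)$ and $\lambda=(n)$ are the determinant and the permanent. The first is easy to compute. Valiant proved that the second is $\sP$-complete on $(0,1)$-matrices \cite{Valiant1}, and that the generic $k\times k$ permanents $\PER_k$ form a $\VNP$-complete family \cite{Valiant2}. For generic matrices, the complexity of the other immanants was studied by Hartmann \cite{Hartmann} and B\"urgisser \cite{Burgisser}, and classified by Curticapean \cite{Curticapean}.

Our subject is the Cayley table
\[
\mathcal M_G=(x_{a+b})_{a,b\in G}
\]
of a finite abelian group $G$ of order $n$. For a group written multiplicatively, abelian or not, we put $\mathcal M_G=(x_{ab})_{a,b\in G}$. Up to the order of its rows, $\mathcal M_{C_n}$ is the generic circulant matrix.

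In the abelian case the group structure has strong consequences. By Dedekind's formula, $\det(\mathcal M_G)$ is a product of $n$ linear forms. Hall \cite{Hall} proved that the monomials of $\per(\mathcal M_G)$ correspond to the zero-sum sequences of length $n$ over $G$. When $n$ is a prime power, the determinant has exactly the same monomials. This is due to Thomas \cite{Thomas} for cyclic groups, and to Wang and Zhang \cite{WZ} in general, in answer to a question of Panyushev \cite{Panyushev}. Wang and Zhang also showed that $\imm_{(n-1,1)}(\mathcal M_G)=0$ for odd $n$. So an immanant that is hard for generic matrices can become trivial on Cayley tables, and the following question arises.

\begin{problem}\label{prob}
Does the group structure make $\per(\mathcal M_G)$ easier to compute than a general permanent? In particular, can permanents of circulant matrices be computed in polynomial time?
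\end{problem}

The circulant case has a long history. Recurrences and fast algorithms are known for various sparse, banded or nearly constant circulant and Toeplitz matrices \cite{Minc,CCR,GLW,Schwartz,KKMT}. The general question is the title of a 1999 paper of Bernasconi, Codenotti, Crespi and Resta \cite{BCCR}, who showed that sufficiently dense circulants contain large arbitrary submatrices. Results of this kind have been taken as evidence of hardness (see \cite[\S1]{KKMT}), but they give no way to recover the permanent of the submatrix. Codenotti, Shparlinski and Winterhof \cite{CSW} proved that approximating circulant permanents modulo a prime is as hard as computing them exactly. To our knowledge, the exact problem has not previously been shown to be hard.

Our first result settles the complexity of circulant permanents.

\begin{theorem}\label{thm:circulant}
Computing the permanent of a circulant $(0,1)$-matrix is $\sP$-complete under polynomial-time Turing reductions.
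\end{theorem}

The same therefore holds for Toeplitz and Hankel $(0,1)$-matrices, and for counting perfect matchings in vertex-transitive bipartite graphs.

Our second result shows that no choice of abelian group helps. Throughout, groups are given by their multiplication tables, and implied constants are absolute.

\begin{theorem}\label{thm:abelian}
There is a constant $c$ with the following property. Let $k\ge2$, and let $G$ be an abelian group of order $n\ge k^c$.
\begin{enumerate}
\item The permanent of a $k\times k$ $(0,1)$-matrix can be computed in time $n^{O(1)}$ using an oracle that evaluates $\per(\mathcal M_G)$ at integer points.
\item If $n$ is not prime, then $\PER_k$ is computed by an arithmetic circuit over $\C$ of size $n^{O(1)}$ with additional gates that evaluate $\per(\mathcal M_G)$.
\end{enumerate}
\end{theorem}

Thus $(\per(\mathcal M_{G_m}))_m$ is $\VNP$-complete under the $c$-reductions of \cite{Burgisser} for every sequence of abelian groups of composite orders $|G_m|=m^{\Theta(1)}$. This includes $p$-groups, where the determinant and the permanent have the same support. Polynomial-size circuits for $\per(\mathcal M_{C_p})$ for all primes $p$ would also imply $\VP=\VNP$, by Proposition~\ref{prop:interpolation}.

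With a small loss, commutativity can be dropped.

\begin{theorem}\label{thm:general}
There is a constant $\delta>0$ such that every finite group $G$ of order $n\ge16$ has a subgroup $G_0$ with the following property. Given $G_0$, the conclusion of Theorem~\ref{thm:abelian}(1) holds for $G$ whenever $2\le k\le n^{\delta/\log\log n}$.
\end{theorem}

Finally, we turn to other immanants. Let $L(f)$ be the least size of an arithmetic circuit over $\C$ computing $f$, and let $\iota$ be the permutation $a\mapsto-a$ of $G$.

\begin{theorem}\label{thm:immanant}
Let $k\ge2$, and let $G$ be an abelian group of order $n$ with a subgroup $K$ of composite order at least $k^c$. If $\lambda\vdash n$ satisfies $n-\lambda_1<[G:K]$ and $\chi^\lambda(\iota)\ne0$, then
\[
L(\PER_k)\le\bigl(n+L(\imm_\lambda(\mathcal M_G))\bigr)^{O(1)}.
\]
\end{theorem}

For $G=C_2^r$ the permutation $\iota$ is the identity. Hence, for fixed $\varepsilon>0$, all immanants of $\mathcal M_G$ with $\lambda_1\ge n-n^{1-\varepsilon}$ are hard. For odd $n$, the character condition holds for instance for $\lambda=(n-2,1,1)$, where $\chi^\lambda(\iota)=-(n-1)/2$. The condition cannot be omitted: for $\lambda=(n-1,1)$ it fails exactly when $n$ is odd, and then the immanant vanishes.

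We use two methods. The first starts from the zero-sum partition formula of \cite[Theorem 2.1]{WZ}. There, as in \cite{Thomas}, a prime dividing $n$ singles out the partition with one block. We use primes not dividing $n$ to single out the partitions with the most blocks, and we arrange for these to encode a permanent. The second method expands $\per(\mathcal M_G)$ around a zero of the permanent of a subgroup. The leading term counts coloured cycle covers of the quotient group, and the colours allow us to force rigid patterns.

Section~\ref{sec:cyclic} treats cyclic groups and proves Theorem~\ref{thm:circulant}. Section~\ref{sec:colour} develops the second method. Theorems~\ref{thm:abelian} and~\ref{thm:general} are proved in Section~\ref{sec:groups}, and Theorem~\ref{thm:immanant} in Section~\ref{sec:imm}. Section~\ref{sec:remarks} records what remains open.

\section{Circulant permanents}\label{sec:cyclic}

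In this section, we fix our notion of reduction and then deal with cyclic groups.

Write $\per_G(x)=\per(\mathcal M_G)$, viewing $x$ as a function on $G$. We write $f\preceq g$ if the polynomial $f$ is obtained from $g$ by the following operations, nested to bounded depth, with all degrees and numbers of variables at most $n^{O(1)}$.
\begin{enumerate}[label=(R\arabic*)]
\item Substituting polynomials with $n^{O(1)}$ terms for the variables, and forming linear combinations of $n^{O(1)}$ polynomials already obtained.
\item Taking the coefficient $[t^j]$ of a power of one variable. This is done by interpolation.
\item Passing from $f^e$ to $f$, given a point $x_*$ with $f(x_*)=1$. Indeed, $f(x)$ is the sum of the coefficients of $t^0,\dots,t^{\deg f}$ in the binomial series for the $e$-th root of $f^e(x_*+t(x-x_*))$.
\end{enumerate}
If $f\preceq g$, then $f$ has a circuit of size $n^{O(1)}$ with gates for $g$.

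The reductions behind our Boolean statements use constants of polynomial bit length and boundedly many roots of unity, each of order $n^{O(1)}$. They therefore run in polynomial time in a cyclotomic field $\mathbb Q(\zeta)$. An oracle for integer points suffices to evaluate $\per_G$ over this field: clear denominators, write the coordinates as integer polynomials in $\zeta$, replace $\zeta$ by a variable, and interpolate.

If $x$ is supported on a subgroup $K$ of a finite group $G$, then $\per_G(x)=\per_K(x)^{[G:K]}$. Since $\per_K$ equals $1$ at the indicator function of the identity, (R3) gives
\begin{equation}\label{eq:subgroup}
\per_K\preceq\per_G .
\end{equation}

Now fix positive integers $k,N,R$ and an $R\times R$ matrix $B=(B_{is})$. Put
\[
j=(N+2)k,\qquad D=2jNR^2+1 .
\]
Let $\Theta\subset\Z^5$ consist of the vectors
\[
u_i=(1,0,i,i^2,0),\qquad v_s=(0,1,0,0,s),\qquad w_{is}=-Nu_i-v_s\qquad(1\le i,s\le R).
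\]
Give them the weights $y_{u_i}=y_{v_s}=1$ and $y_{w_{is}}=B_{is}$.

Let $n\ge D^5$, and let $\zeta$ be a primitive $n$-th root of unity. To $\theta=(e_0,\dots,e_4)\in\Z^5$ we attach the character
\[
\psi_\theta(g)=\zeta^{g(e_0+e_1D+\dots+e_4D^4)}
\]
of $C_n=\Z/n\Z$. A sum of at most $j$ vectors of $\Theta$ has coordinates of absolute value less than $D/2$. Hence its character is trivial only if the sum is zero in $\Z^5$. Define
\[
Z_n(B)=\frac1{(n-j)!}\,[t^j]\per_{C_n}\Bigl(1+t\sum_{\theta\in\Theta}y_\theta\psi_\theta\Bigr).
\]

Let $\beta=(\beta_\theta)_{\theta\in\Theta}$ be the multiplicity vector of a sequence $\theta_1,\dots,\theta_j$ over $\Theta$. Write $\beta!=\prod\beta_\theta!$ and $y^\beta=\prod y_\theta^{\beta_\theta}$. Let $\Pi_0(\beta)$ consist of the set partitions of $\{1,\dots,j\}$ in which every block $I$ satisfies $\sum_{i\in I}\theta_i=0$. Put
\begin{equation}\label{eq:F}
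F_\beta=\sum_{\pi\in\Pi_0(\beta)}(-1)^{j-|\pi|}n^{|\pi|}\prod_{I\in\pi}(|I|-1)!.
\end{equation}

\begin{lemma}\label{lem:Z}
The integer $F_\beta$ is divisible by $\beta!$, and
\[
Z_n(B)=\sum_{|\beta|=j}\frac{F_\beta^2}{\beta!}\,y^\beta .
\]
\end{lemma}

\begin{proof}
As in \cite[Theorem 2.1]{WZ}, M\"obius inversion on the partition lattice and orthogonality of characters give
\[
F_\beta=\sum_{\substack{a_1,\dots,a_j\in C_n\\ \text{distinct}}}\ \prod_{i=1}^j\psi_{\theta_i}(a_i).
\]
So $F_\beta/\beta!$ is the coefficient of $z^\beta$ in $\prod_{a\in C_n}(1+\sum_\theta z_\theta\psi_\theta(a))$. It is a rational algebraic integer, hence an integer.

Put $X=\sum_\theta y_\theta\psi_\theta$. Any $j$ cells in distinct rows and columns extend to $(n-j)!$ permutations. Thus
\[
Z_n(B)=\frac1{j!}\sum_{a,b}\prod_{i=1}^jX(a_i+b_i),
\]
where each of $a,b$ runs over the $j$-tuples of distinct elements of $C_n$. Expand the product using $\psi_\theta(a_i+b_i)=\psi_\theta(a_i)\psi_\theta(b_i)$. Each of the $j!/\beta!$ sequences with multiplicity vector $\beta$ contributes $y^\beta F_\beta^2$ to the sum.
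\end{proof}

Let $F_\beta^*$ be the part of the sum \eqref{eq:F} with $|\pi|=k$. Define
\[
\Phi_N(B)=\sum_m\ \prod_i(Nr_i)!\,\prod_sc_s!\,\prod_{i,s}\frac{B_{is}^{m_{is}}}{m_{is}!},
\]
where $m$ runs over the $R\times R$ matrices of nonnegative integers with total sum $k$, and $r_i,c_s$ are the row and column sums of $m$. The next proof uses convexity in the manner of Behrend \cite{Behrend}.

\begin{lemma}\label{lem:top}
The size of every block of every $\pi\in\Pi_0(\beta)$ is a multiple of $N+2$. In particular $|\pi|\le k$. Moreover,
\begin{equation}\label{eq:top}
\sum_{|\beta|=j}\frac{(F_\beta^*)^2}{\beta!}\,y^\beta=\bigl((N+1)n\bigr)^{2k}\,\Phi_N(B).
\end{equation}
\end{lemma}

\begin{proof}
Suppose a zero-sum block has $b$ terms of type $w$. By the first two coordinates, it has $Nb$ terms of type $u$ and $b$ terms of type $v$. This proves the first assertion.

Suppose $b=1$, with term $w_{is}$. The last coordinate shows that the term of type $v$ is $v_s$. The indices $i_1,\dots,i_N$ of the terms of type $u$ have sum $Ni$, and their squares have sum $Ni^2$. So $\sum_a(i_a-i)^2=0$, and the block is $u_i^Nv_sw_{is}$.

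Hence $F^*_\beta=0$ unless
\[
\beta_{w_{is}}=m_{is},\qquad \beta_{u_i}=Nr_i,\qquad \beta_{v_s}=c_s
\]
for some matrix $m$ as above. In that case a partition into $k$ blocks distributes the terms of types $u$ and $v$ among the $k$ labelled terms of type $w$. There are $(N!)^{-k}\prod_i(Nr_i)!\prod_sc_s!$ ways to do so, and each contributes $(-1)^{j-k}n^k((N+1)!)^k$. Therefore
\begin{equation}\label{eq:Fstar}
\frac{(F^*_\beta)^2}{\beta!}=\bigl((N+1)n\bigr)^{2k}\,\frac{\prod_i(Nr_i)!\prod_sc_s!}{\prod_{i,s}m_{is}!}
=\bigl((N+1)n\bigr)^{2k}\,\frac{\beta!}{\prod_{i,s}(m_{is}!)^2}.
\end{equation}
Multiplying by $y^\beta=\prod B_{is}^{m_{is}}$ and summing gives \eqref{eq:top}.
\end{proof}

There are two ways to isolate \eqref{eq:top}. For a finite set $T$ of numbers, define $h_d(T)$ by $\sum_dh_d(T)z^d=\prod_{\tau\in T}(1-\tau z)^{-1}$. We write $[k]=\{1,\dots,k\}$.

\begin{proposition}\label{prop:modular}
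Let $A$ be a $k\times k$ integer matrix with $k\ge2$, and let $\ell\ge k+3$ be a prime. Take $N=\ell-2$, $T=\{1,\dots,\ell-2\}$ and $R=k(\ell-2)$. Index the columns of $B$ by $[k]\times T$. Put $B_{i,(a,\tau)}=\tau A_{ia}$ for $i\le k$, and let the other rows be zero. Then, for every $n\ge D^5$,
\[
Z_n(B)\equiv n^{2k}\per(A)\pmod\ell .
\]
\end{proposition}

\begin{proof}
We work with rational numbers whose denominators are prime to $\ell$. We claim that $F_\beta^2/\beta!\equiv(F^*_\beta)^2/\beta!$ for every $\beta$.

By Lemma~\ref{lem:top}, a partition with fewer than $k$ blocks has a block of size at least $2\ell$. Its term in \eqref{eq:F} is divisible by $\ell$. So $F_\beta\equiv F_\beta^*$, which proves the claim when $\ell\nmid\beta!$. If $\ell\mid\beta!$, then $F_\beta^2/\beta!=\beta!\,(F_\beta/\beta!)^2\equiv0$ by Lemma~\ref{lem:Z}. Also $(F_\beta^*)^2/\beta!\equiv0$ by \eqref{eq:Fstar}, because $m_{is}\le k<\ell$. The claim follows, and hence
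\[
Z_n(B)\equiv n^{2k}\Phi_{\ell-2}(B).
\]

If $r_i\ge2$, then $Nr_i\ge2\ell-4\ge\ell$, so $(Nr_i)!\equiv0$. Only the first $k$ rows of $B$ can be nonzero, so only the matrices $m$ with $r_1=\dots=r_k=1$ contribute. By Wilson's theorem, $N!\equiv1$.

Such a matrix $m$ assigns a column $(\varphi(i),\tau_i)$ to each $i\in[k]$. Fix $\varphi$ and $a\in[k]$, and put $d_a=|\varphi^{-1}(a)|$. The rows in $\varphi^{-1}(a)$ can be given values $\tau_i$ with prescribed multiplicities $c_{(a,\tau)}$ in $d_a!/\prod_\tau c_{(a,\tau)}!$ ways. Therefore
\[
\Phi_{\ell-2}(B)\equiv\sum_{\varphi:[k]\to[k]}\ \prod_{i=1}^kA_{i,\varphi(i)}\prod_{a=1}^k d_a!\,h_{d_a}(T).
\]
Finally,
\[
\sum_dh_d(T)z^d\equiv\frac{1+z}{1-z^{\ell-1}}\pmod \ell .
\]
Thus $h_1(T)\equiv1$ and $h_d(T)\equiv0$ for $2\le d\le k$. Only the bijections $\varphi$ remain, each with coefficient $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(1) for cyclic groups]
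Apply Proposition~\ref{prop:modular} with each of the $k$ smallest primes $\ell\ge k+3$ that do not divide $n$. These primes are at most $(k+\log n)^{O(1)}$. So $D^5\le n$ provided that $n\ge k^{c_0}$, for a suitable constant $c_0$. The oracle gives $Z_n(B)$ in polynomial time, and hence $\per(A)$ modulo each $\ell$. The product of the primes exceeds $k!$, so these residues determine $\per(A)$.
\end{proof}

The second way is to vary $n$. Up to a constant, $\Phi_1(B)$ is the integral over a simplex of a power of a quadratic form. Such integrals are known to be $\mathsf{NP}$-hard \cite{BBDKV}. Here we need an exact identity.

\begin{proposition}\label{prop:interpolation}
Let $n_0,\dots,n_{2k}$ be distinct integers, each at least $(6k^5+1)^5$. Then $\PER_k$ is obtained from $\per_{C_{n_0}},\dots,\per_{C_{n_{2k}}}$ by \textup{(R1)} and \textup{(R2)}.
\end{proposition}

\begin{proof}
Take $N=1$ and $R=k^2$, so that $D=6k^5+1$. Let $\omega$ be a primitive $(k+1)$-th root of unity, and let $T=\{-\omega,\dots,-\omega^k\}$. Then
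\[
\sum_dh_d(T)z^d=\frac{1+z}{1-(-z)^{k+1}} .
\]
Index the rows and columns of $B$ by $[k]\times T$, and put $B_{(i,\tau),(a,\tau')}=\tau\tau'A_{ia}$ with $A$ generic. By Lemmas~\ref{lem:Z} and~\ref{lem:top}, $Z_n(B)$ is a polynomial in $n$ of degree at most $2k$ for $n\ge D^5$, and the coefficient of $n^{2k}$ is $4^k\Phi_1(B)$. So $\Phi_1(B)$ is a linear combination of $Z_{n_0}(B),\dots,Z_{n_{2k}}(B)$.

Introduce variables $\xi_{i,\tau}$ and $\eta_{a,\tau}$. Let $\mathbb E$ be the linear functional sending each monomial in these variables to the product of the factorials of its exponents. With $U_i=\sum_\tau\tau\xi_{i,\tau}$ and $V_a=\sum_\tau\tau\eta_{a,\tau}$, the multinomial theorem gives
\[
\Phi_1(B)=\frac1{k!}\,\mathbb E\Bigl[\Bigl(\sum_{i,a}A_{ia}U_iV_a\Bigr)^k\Bigr].
\]
The functional is multiplicative on polynomials in disjoint sets of variables. Also $\mathbb E[U_i^d]=\mathbb E[V_a^d]=d!\,h_d(T)$, which is $1$ for $d\le1$ and $0$ for $2\le d\le k$. Hence only the monomial $U_1\cdots U_kV_1\cdots V_k$ contributes, and $\Phi_1(B)=\per(A)$.
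\end{proof}

As in \cite{Valiant1}, we remove the weights by working modulo primes, but we must now preserve the circulant structure.

\begin{proof}[Proof of Theorem~\ref{thm:circulant}]
The problem is clearly in $\sP$. By Valiant's theorem and the cyclic case of Theorem~\ref{thm:abelian}(1), it suffices to compute $\per_{C_n}(x)$ for $x\in\Z^n$ from permanents of circulant $(0,1)$-matrices.

Let $\ell\nmid n$ be a prime, and choose sets $S_g\subseteq C_\ell$ with $|S_g|\equiv x_g\pmod\ell$. Put
\[
S=\{(g,s):g\in C_n,\ s\in S_g\}\subseteq C_n\times C_\ell\cong C_{n\ell}.
\]
The number of permutations $\sigma$ of this group with $\sigma(v)-v\in S$ for all $v$ is the permanent of a circulant $(0,1)$-matrix.

Translations by $C_\ell$ act on these permutations by conjugation. The fixed ones are the maps $(a,s)\mapsto(\pi(a),s+s_a)$ with $\pi\in\Sym(C_n)$ and $s_a\in S_{\pi(a)-a}$. All other orbits have size $\ell$. So this permanent is congruent to $\per_{C_n}(x)$ modulo $\ell$. Since $|\per_{C_n}(x)|\le n!\max_g|x_g|^n$, polynomially many primes of polynomial size determine $\per_{C_n}(x)$.
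\end{proof}

\section{Coloured permanents and central quotients}\label{sec:colour}

In this section, $G$ is any finite group, written multiplicatively, with centre $Z(G)$. We show that $\per_G$ computes more flexible polynomials attached to quotients of $G$.

For functions $z_1,\dots,z_q$ on $G$, define the \emph{coloured permanent}
\[
\per_G(z_1,\dots,z_q)=\sum_{\sigma\in\Sym(G)}\ \prod_{\gamma\text{ cycle of }\sigma}\ \sum_{i=1}^q\ \prod_{a\in\gamma}z_i\bigl(a^{-1}\sigma(a)\bigr).
\]
Thus each cycle receives one of $q$ colours, and a step $a\to b$ of colour $i$ has weight $z_i(a^{-1}b)$. For $q=1$ this is the earlier $\per_G$.

Let $H\le Z(G)$, and let $y_1,\dots,y_q$ be functions on $H$, extended by zero to $G$. For $h\in H$, consider the configurations made of a simple path of colour $1$ in $H$ from $1$ to $h$, together with disjoint coloured cycles covering the rest of $H$. For $h=1$ the path is a single point. Let $w(h)$ be the total weight of these configurations with respect to $y_1,\dots,y_q$. We regard $w$ as an element of $\C[H]$.

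\begin{lemma}\label{lem:block}
Suppose that $\per_H(y_1,\dots,y_q)=0$ and that $w$ is invertible in $\C[H]$. For each $\psi\in\widehat H$, let $z_\psi$ be a function on $G/H$, supported on $Z(G)/H$ if $\psi\ne1$. Then there is a function $x$ on $G$, depending linearly on the $z_\psi$, such that
\[
\bigl[t^{[G:H]}\bigr]\per_G(y_1+tx,y_2,\dots,y_q)=\per_{G/H}\bigl((z_\psi)_{\psi\in\widehat H}\bigr).
\]
\end{lemma}

\begin{proof}
Expand the left side for arbitrary $x$, and call a step \emph{marked} if it takes its weight from $tx$. Unmarked steps stay inside cosets of $H$. So each coset contains equally many initial and terminal points of marked steps. Once the marked steps are fixed, the sum over the unmarked steps factors over the cosets.

A coset that meets no marked step contributes $\per_H(y_1,\dots,y_q)=0$. There are $[G:H]$ marked steps, so we may assume that each coset $C$ contains exactly one terminal point $a_C$ and one initial point $a_Ch$. It then contributes $w(h)$. The marked steps induce a permutation $\pi$ of $G/H$. Summing over $h$ in each coset, the left side becomes
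\begin{equation}\label{eq:transversal}
\sum_{\pi\in\Sym(G/H)}\ \sum_{(a_C)}\ \prod_{C\in G/H}(w*x)\bigl(a_C^{-1}a_{\pi(C)}\bigr),
\end{equation}
where $(w*x)(g)=\sum_{h\in H}w(h)x(h^{-1}g)$.

Extend each $\psi\ne1$ to a character of $Z(G)$, and then by zero to $G$. Extend the trivial character by $1$. Since $w$ is invertible, we can choose $x$ with
\[
(w*x)(g)=\frac1{|H|}\sum_{\psi\in\widehat H}\psi(g)z_\psi(gH).
\]
Expand \eqref{eq:transversal} by choosing a character $\psi_C$ for each factor. Replacing $a_{\pi(C)}$ by $a_{\pi(C)}h$ multiplies a term by $\psi_C(h)\psi_{\pi(C)}(h)^{-1}$. Hence the sum over $(a_C)$ vanishes unless $\psi_C$ is constant on each cycle of $\pi$.

In that case, in every nonzero term, the character values along each cycle multiply to $1$. The $|H|^{[G:H]}$ choices of $(a_C)$ cancel the factors $1/|H|$, and what remains is the coloured permanent of $G/H$.
\end{proof}

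We apply the lemma twice. The first application produces two colours, and the second uses these to produce many.

\begin{proposition}\label{prop:two}
Let $H\le Z(G)$ have prime order $p$. Then $\per_{G/H}(z_1,z_2)\preceq\per_G$, where $z_1$ is arbitrary and $z_2$ is supported on $Z(G)/H$.
\end{proposition}

\begin{proof}
Let $g$ generate $H$, and let $\eta^p=-1$. Take $q=1$ and $y_1=1+\eta g\in\C[H]$. Only the identity and the rotation by $g$ have nonzero weight, so $\per_H(y_1)=1+\eta^p=0$. Also $w=\sum_{d=0}^{p-1}\eta^dg^d$, and so $(1-\eta g)w=2$. Apply Lemma~\ref{lem:block}, setting all but two of the $z_\psi$ equal to zero.
\end{proof}

\begin{proposition}\label{prop:many}
Let $H\le Z(G)$ have order $pm$, with $p$ prime and $m\ge2$. Then $\per_{G/H}\preceq\per_G$. If $G$ is abelian, then moreover
\[
\per_{G/H}(z_1,\dots,z_m)\preceq\per_G .
\]
\end{proposition}

\begin{proof}
Choose $H_0\le H$ of order $p$, and put $G'=G/H_0$ and $H'=H/H_0$. Let $\omega$ be a primitive $(m+1)$-th root of unity. Let $y_1$ and $y_2$ be the constant functions $\omega$ and $1$ on $H'$. By Proposition~\ref{prop:two}, $\per_{G'}(y_1+tx,y_2)\preceq\per_G$. So it suffices to check the hypotheses of Lemma~\ref{lem:block} for $H'\le G'$.

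Suppose that on a set of $s$ points all steps of colour $1$ have weight $\alpha$, and all steps of colour $2$ have weight $1$. The coloured permutations of this set have total weight
\[
Q_s(\alpha)=\sum_{i=0}^s\binom si\,i!\,(s-i)!\,\alpha^i=s!\,(1+\alpha+\dots+\alpha^s).
\]
Thus $\per_{H'}(y_1,y_2)=Q_m(\omega)=0$, and $w(1)=Q_{m-1}(\omega)=-(m-1)!\,\omega^m$. Differentiation in $\alpha$ deletes one step of colour $1$ and leaves a path, which can start at any of the $m$ points. Hence
\[
\sum_{h\in H'}w(h)=\frac{Q_m'(\omega)}m=\frac{(m-1)!\,(m+1)\,\omega^m}{\omega-1}\ne0 .
\]
By symmetry, $w$ is constant on $H'\setminus\{1\}$. So every nontrivial character of $H'$ takes on $w$ the value
\[
\frac{m\,w(1)-\sum_hw(h)}{m-1}=-\frac{(m-2)!\,\omega^m(m\omega+1)}{\omega-1}\ne0 .
\]
Therefore $w$ is invertible, and these formulas give its inverse explicitly.
\end{proof}

\section{On $\per(\mathcal M_G)$ for general groups}\label{sec:groups}

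In this section, we prove Theorems~\ref{thm:abelian} and~\ref{thm:general}. In both lemmas below, auxiliary colours cover most of the group and leave a set of prescribed shape for one remaining colour. Abelian groups are again written additively.

\begin{lemma}\label{lem:interval}
If $M>2m$, then $\per_{C_m}\preceq\per_{C_M}(z_1,z_2)$.
\end{lemma}

\begin{proof}
Given a function $x$ on $C_m$, put $z_1(d)=x(d\bmod m)$ for $-m<d<m$. Put $z_2(1)=1$ and $z_2(m+1)=s$. Let all other values be zero.

In a term linear in $s$, exactly one step of colour $2$ has the form $a\to a+m+1$. Its cycle returns to $a$ by unit steps, and so covers all points except $a+1,\dots,a+m$. There is no other cycle of colour $2$, since a cycle of unit steps covers all of $C_M$. On the remaining $m$ points, colour $1$ contributes $\per_{C_m}(x)$. Hence
\[
[s]\per_{C_M}(z_1,z_2)=M\per_{C_m}(x).\qedhere
\]
\end{proof}

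\begin{lemma}\label{lem:lines}
If $K$ is an abelian group of order $\kappa\ge3$, then $\PER_\kappa\preceq\per_{K^6}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:many} to a direct factor $H=K^3$ of $K^6$, with $p\mid\kappa$. As $\kappa^3/p\ge\kappa^2\ge2\kappa+1$, we may use the coloured permanent of $K^3$ with $2\kappa+1$ colours.

Call the cosets of $K\times0\times0$ \emph{horizontal lines}, those of $0\times K\times0$ \emph{vertical lines}, and those of $K\times K\times0$ \emph{layers}. Let $\mu$ be the set of $\kappa$-th roots of unity, and let $A=(A_{ab})_{a,b\in K}$ be generic. We use the following colours, with all unspecified weights zero.
\begin{itemize}
\item For each $\epsilon\in\mu$, a horizontal colour, equal to $\epsilon s$ on $K\times0\times0$.
\item For each $\epsilon\in\mu$, a vertical colour, equal to $\epsilon t$ on $0\times K\times0$.
\item A last colour, equal to $A_{ab}$ at $(a,b,e)$ whenever $e\ne0$.
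\end{itemize}

Fix a set of $d$ points on a horizontal line. Its covers by cycles of horizontal colours have total weight
\[
\sum_{\sum d_\epsilon=d}\frac{d!}{\prod_\epsilon d_\epsilon!}\prod_\epsilon d_\epsilon!\,(\epsilon s)^{d_\epsilon}=d!\,s^dh_d(\mu).
\]
Since $\sum_dh_d(\mu)z^d=1/(1-z^\kappa)$, this is $0$ for $0<d<\kappa$ and $\kappa!\,s^\kappa$ for $d=\kappa$. The same holds vertically. So we need only consider configurations in which the horizontal colours cover a union of horizontal lines, and the vertical colours cover a union of vertical lines.

Take the coefficient of $s^{\kappa(\kappa^2-\kappa-1)}t^{\kappa(\kappa-1)}$. There are then $\kappa^2-\kappa-1$ horizontal lines, which need at least $\kappa-1$ layers, and $\kappa-1$ vertical lines. A horizontal and a vertical line in the same layer meet. So the vertical lines lie in a single layer, and the horizontal lines lie in the others. What is left for the last colour is a pair of lines
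\[
V=\{(a,b_0,e):a\in K\},\qquad W=\{(a_0,b,e'):b\in K\},\qquad e\ne e'.
\]
Each of the $\kappa^3(\kappa-1)$ such pairs arises exactly once.

Steps of the last colour change the layer. Those from $V$ to $W$ have weights $A_{a_0-a,\,b-b_0}$, and those from $W$ to $V$ have weights $A_{a-a_0,\,b_0-b}$. Both arrays are obtained from $A$ by permuting rows and columns. The coefficient is therefore
\[
\kappa^3(\kappa-1)\,(\kappa!)^{\kappa^2-2}\,\per(A)^2 .
\]
Now apply (R3) at the identity matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Enlarge the constant $c_0$ of Section~\ref{sec:cyclic} so that
\[
k^{c_0/2}>2\bigl((6k^5+1)^5+2k\bigr)\qquad(k\ge2),
\]
and put $c=5c_0+12$. Let $E$ be the exponent of $G$.

Suppose first that $E\ge k^{c_0}$. Part (1) follows from \eqref{eq:subgroup} and the cyclic case, applied to $C_E\le G$. For part (2), we find subgroups $H\le G_1\le G$ such that $|H|$ is prime and $G_1/H$ is cyclic of order $M\ge\sqrt E$. If $G$ is cyclic, take $G_1=G$ and $H$ of least prime order, which works because $n$ is composite. Otherwise take $G_1\cong C_E\times C_p$ and $H=C_p$ for a suitable prime $p$. By Lemma~\ref{lem:interval}, Proposition~\ref{prop:two} and \eqref{eq:subgroup},
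\[
\per_{C_m}\preceq\per_{C_M}(z_1,z_2)\preceq\per_{G_1}\preceq\per_G\qquad(m<M/2).
\]
Proposition~\ref{prop:interpolation} now gives $\PER_k\preceq\per_G$.

Suppose next that $E<k^{c_0}$. Write $G\cong\prod_{i\ge1}C_{d_i}$, where $d_1=E$, $d_{i+1}\mid d_i$, and $d_i=1$ for large $i$. Put $K=\prod_{i\ge1}C_{d_{6i}}$. Then $K^6$ embeds in $G$, and
\[
|K|^6\ge\prod_{i\ge6}d_i\ge n/E^5\ge k^{12}.
\]
So $|K|\ge k^2$. By Lemma~\ref{lem:lines} and \eqref{eq:subgroup},
\[
\PER_k\preceq\PER_{|K|}\preceq\per_{K^6}\preceq\per_G .
\]
The constants in this reduction lie in a field generated by three roots of unity of order $O(n)$, so it proves both parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Sabatini \cite[Theorem 1]{Sabatini} proved that every finite group of order $n\ge3$ has a nilpotent subgroup $G_0$ of class at most $2$ and order at least $n^{1/(32\log\log n)}$. Both $Z(G_0)$ and $G_0/Z(G_0)$ are abelian. One of them, say $\Gamma$, has order at least $|G_0|^{1/2}$. With $\delta=1/(64c)$ we get $|\Gamma|\ge k^c$.

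If $\Gamma=Z(G_0)$, then $\per_\Gamma\preceq\per_G$ by \eqref{eq:subgroup}. Otherwise $\per_\Gamma\preceq\per_{G_0}\preceq\per_G$ by Proposition~\ref{prop:two} or~\ref{prop:many}, according as $|Z(G_0)|$ is prime or composite. It remains to apply Theorem~\ref{thm:abelian}(1) to $\Gamma$.
\end{proof}

\section{Immanants with a long first row}\label{sec:imm}

In this section, we deduce Theorem~\ref{thm:immanant} from a divisibility property.

\begin{proposition}\label{prop:factor}
Let $K$ be a subgroup of index $m$ in an abelian group $G$ of order $n$. Let $\lambda\vdash n$, and suppose that $d=n-\lambda_1<m$. Let $f$ be obtained from $\imm_\lambda(\mathcal M_G)$ by setting $x_g=0$ for all $g\notin K$. Then $\per(\mathcal M_K)^{m-d}$ divides $f$.
\end{proposition}

\begin{proof}
By Young's rule, the irreducible module indexed by $\lambda$ is a direct summand of the permutation module on $d$-tuples of distinct elements of $G$. So $\chi^\lambda$ is a linear combination of the matrix entries of that permutation module. These entries are the indicator functions of the conditions
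\[
\sigma(a_1)=b_1,\quad\dots,\quad\sigma(a_d)=b_d .
\]
After the specialization, the nonzero entries of $\mathcal M_G$ lie in the $m$ blocks $(u+K)\times(-u+K)$, and each block is a copy of $\mathcal M_K$. The sum of $\prod_ax_{a+\sigma(a)}$ over the permutations satisfying one such condition is either zero or a product over the blocks. At least $m-d$ blocks contain no prescribed cell, and each of them contributes the factor $\per(\mathcal M_K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immanant}]
The coefficient of $x_0^n$ in the polynomial $f$ of Proposition~\ref{prop:factor} is $\chi^\lambda(\iota)$. So $f$ is a nonzero multiple of $\per(\mathcal M_K)$. Kaltofen's theorem \cite{Kaltofen} (see also \cite[Theorem 2.21]{Burgisser}) states that if $g$ divides a nonzero polynomial $f$ over $\C$, then $L(g)$ is bounded by a polynomial in $L(f)$, $\deg f$ and the number of variables. Hence
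\[
L(\per(\mathcal M_K))\le\bigl(n+L(\imm_\lambda(\mathcal M_G))\bigr)^{O(1)}.
\]
Theorem~\ref{thm:abelian}(2), applied to $K$, completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:circulant} and~\ref{thm:abelian} answer Problem~\ref{prob} for all finite abelian groups: up to polynomial changes of size, $\per(\mathcal M_G)$ is no easier than the general permanent. Several refinements remain open.

For a single group of prime order our reduction is Boolean, since the algebraic one needs $2k+1$ different orders. We do not know whether Theorem~\ref{thm:abelian}(2) holds for prime $n$, or whether Theorem~\ref{thm:circulant} remains true for matrices of prime order.

For immanants, our result stops short of a dichotomy like that of \cite{Curticapean}. The proof of Theorem~\ref{thm:immanant} shows that, when $n-\lambda_1<[G:K]$, the immanant is hard unless it vanishes at all points supported on $K$. It would therefore be useful to know for which $\lambda$ this vanishing occurs, besides the case $\lambda=(n-1,1)$ with $n$ odd found in \cite{WZ}.

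\end{document}
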